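\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,mathtools}
\usepackage[left=2.0cm,right=2.0cm,top=2.5cm,bottom=3.5cm,a4paper]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\cdom}[1]{\overline{\mathrm{dom}#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The Peano theorem for compact perturbations of m-accretive operators]{The Peano theorem for compact perturbations of m-accretive operators: a uniform bound and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the ``m-accretive plus compact'' problem, which asks whether $u'+Au\ni F(u)$ has a local mild solution whenever $A$ is m-accretive on a Banach space and $F$ is continuous and compact. The answer is negative. There are counterexamples in $\ell_1$, $L^1$, $L^\infty$ and $C[0,1]$, and in every infinite-dimensional Banach space under a suitable equivalent norm. In all of them the semigroup is equicontinuous and $F$ has finite-dimensional range. In uniformly smooth spaces, on the other hand, the answer is positive for every m-accretive operator, with no equicontinuity assumption. This follows from an explicit bound, independent of the operator, in the spirit of Pischke's proof-theoretic study of nonlinear semigroups. In particular, the Peano theorem holds in this form in an infinite-dimensional space $L^p(\mu)$ exactly when $1<p<\infty$.
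\end{abstract}

\maketitle

\section{Introduction}

Peano's existence theorem for differential equations with a continuous right-hand side fails in every infinite-dimensional Banach space, as shown by Godunov \cite{God1975}. Two classical hypotheses restore existence. One is compactness of the right-hand side, which makes Schauder's fixed point theorem applicable. The other is accretivity. By the work of Crandall and Liggett \cite{CL1971} and B\'enilan \cite{Ben1972}, it yields so-called mild solutions even for discontinuous and set-valued operators, and so covers many nonlinear partial differential equations.

\medskip

The \emph{m-accretive plus compact} problem asks whether these two hypotheses can be combined. Concretely, let $A$ be an m-accretive operator on a Banach space $X$, let $F:X\to X$ be continuous with relatively compact range and let $x\in\cdom{A}$. Does
\[
\begin{cases}
u'(t)+Au(t)\ni F(u(t)),\\
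u(0)=x
\end{cases}
\tag{$\dagger$}
\]
have a mild solution on some interval $[0,T]$ with $T>0$? This question was studied in the early 1980s by Schechter \cite{Sch1981,Sch1982,Sch1983} and Gutman \cite{Gut1983} (see also the survey \cite{Sch1989} and the monograph \cite{Vra1995}). To our knowledge it has remained open.

\medskip

The answer is known to be positive under various further assumptions. In an arbitrary Banach space, it suffices that $A$ is continuous (Volkmann \cite{Vol1980}, Schechter \cite{Sch1981}), that $A$ is semilinear with a densely defined linear part \cite{Sch1983}, or that $A$ generates a compact semigroup (Vrabie \cite{Vra1979}). For Hilbert spaces we refer to \cite{Sch1982,Hir1983}. If $X^*$ is uniformly convex, i.e.\ if $X$ is uniformly smooth, it suffices that the semigroup is equicontinuous (see \cite{Gut1983} and, for a larger class of perturbations, Bothe \cite{Bot1998}). The recent theory in \cite{Bot2026} allows for constraints and measurable dependence on time, again under additional Lipschitz or compactness hypotheses. The closest negative results that we know of are two examples in \cite{Bot1998}, which treats \emph{set-valued} upper semicontinuous perturbations. In one of them the solution set is not compact. In the other, set in $\R^4$, there is no solution, something which cannot happen in finite dimension for a continuous single-valued $F$.

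\medskip

In this paper, we show that the answer is negative in general (Theorem \ref{thm:neg}). In fact, the analogue of Godunov's theorem holds: every infinite-dimensional Banach space has an equivalent norm for which some problem $(\dagger)$ has no local mild solution. For $C[0,1]$ and for infinite-dimensional spaces $L^1(\mu)$ and $L^\infty(\mu)$, the usual norm will do. In all of these examples the semigroup is equicontinuous and $F$ has finite-dimensional range. In $\ell_1$, the operator is even densely defined with bounded range. We also show that the answer is positive for \emph{every} m-accretive operator on a uniformly smooth space (Theorem \ref{thm:pos}). So, of the two hypotheses of uniform smoothness and equicontinuity, the second is superfluous while the first cannot be dropped.

\medskip

The quantitative form of our positive result is motivated by the work of Pischke \cite{Pis2023}, who extended the proof mining program \cite{Koh2008} to nonlinear semigroups. A central idea there is to upgrade the upper semicontinuity of the semi-inner product $\langle\cdot,\cdot\rangle_s$ to a uniform modulus and to insert this modulus into the integral inequality for the semigroup. Case distinctions are made quantitative at a threshold $\eps$, and the outcome is a bound which is uniform in the operator. In \cite{Pis2023}, this is a step towards a rate of convergence for a theorem of Plant \cite{Pla1981}. We apply a similar argument to B\'enilan's inequality for the forced equation, with a modulus that is required only in the directions of the forcing. We find that every forced trajectory stays close to an unforced one with a bounded number of jumps, where the bound does not depend on $A$ (Proposition \ref{pro:bound}). This gives the compactness needed for $(\dagger)$.

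\medskip

The counterexamples show what happens without such a modulus. At a corner of the norm, a rapidly oscillating force can produce a steady drift. We arrange that different frequencies drift in different directions, and we then let $F$ read off the frequency used in the past and respond with a higher one. A solution would then determine an infinite descending sequence of frequencies. No knowledge of logic is needed for any of the proofs.

\section{Preliminaries}

\subsection{Mild solutions and the Peano property}

All Banach spaces are real. An operator $A\subseteq X\times X$ is \emph{accretive} if $\norm{x-x'}\leq\norm{x-x'+\lambda(a-a')}$ for all $(x,a),(x',a')\in A$ and $\lambda>0$. It is \emph{m-accretive} if, in addition, the nonexpansive resolvents $J^A_\lambda=(\mathrm{Id}+\lambda A)^{-1}$ are defined on all of $X$. In that case, $J^A_\lambda x\to x$ as $\lambda\to0$ for each $x\in\cdom{A}$. We write
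\[
[x,y]:=\inf_{s>0}\frac{\norm{x+sy}-\norm{x}}{s}\leq\norm{y},
\]
so that $\norm{x}[x,y]=\langle y,x\rangle_s$ in the notation of \cite{Pis2023}.

\medskip

Let $f\in L^1(0,T;X)$. A \emph{mild solution} of $u'+Au\ni f$, $u(0)=x$, is a continuous function which is the uniform limit of implicit Euler schemes
\[
v_0=x,\qquad v_k=J^A_{h_k}(v_{k-1}+h_kf_k),
\]
where the step sizes $h_k$ tend to $0$ uniformly and the step functions with values $f_k$ tend to $f$ in $L^1$. We rely on the following standard result (see \cite[Chapter 4]{Bar2010} or \cite[Proposition 2.1]{Bot2026}).

\begin{theorem}[Crandall and Liggett \cite{CL1971}, B\'enilan \cite{Ben1972}]
Let $A$ be m-accretive, $x\in\cdom{A}$ and $f\in L^1(0,T;X)$. Then all such schemes converge to a unique mild solution $u_f:[0,T]\to\cdom{A}$. If $u,v$ are mild solutions for the forcing terms $f,g$, with any initial values, then
\begin{equation}\label{eq:Ben}
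\norm{u(t)-v(t)}\leq\norm{u(r)-v(r)}+\int_r^t[u(\tau)-v(\tau),f(\tau)-g(\tau)]\,\mathrm{d}\tau\qquad(r\leq t).
\end{equation}
\end{theorem}

For $f=0$, this gives the nonexpansive semigroup $S(t)$ on $\cdom{A}$ generated by $A$. We write $L^1(0,T;K)$ for the set of forcing terms with values in $K\subseteq X$. A mild solution of $(\dagger)$ is a continuous $u$ with $u=u_f$ for $f=F\circ u$.\footnote{Mild solutions coincide with B\'enilan's integral solutions, and strong solutions are mild. So our counterexamples have no solutions in these senses either.}

\begin{definition}
A Banach space $X$ has the \emph{accretive Peano property} if $(\dagger)$ has a mild solution on some interval $[0,T]$, $T>0$, for every m-accretive $A$, every $x\in\cdom{A}$ and every continuous $F:X\to X$ with relatively compact range.

A \emph{counterexample on $X$} is a pair $(A,F)$ such that $A$ is m-accretive with $0\in\cdom{A}$, $F:X\to X$ is continuous and bounded with finite-dimensional range, and $(\dagger)$ with $x=0$ has no mild solution on any such interval.
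\end{definition}

\subsection{Two ways of producing m-accretive operators}

Our operators will be defined through their resolvents, using the following well-known fact.

\begin{lemma}\label{lem:res}
Let $J_\lambda:X\to X$, $\lambda>0$, be nonexpansive maps with
\[
J_{\theta\lambda}(\theta x+(1-\theta)J_\lambda x)=J_\lambda x\qquad\text{for all }x\in X,\ \lambda>0,\ \theta\in(0,1].
\]
Then they are the resolvents of an m-accretive operator.
\end{lemma}
\begin{proof}
Let $A$ consist of all pairs $(J_\lambda x,(x-J_\lambda x)/\lambda)$. If $(v,a)\in A$, the hypothesis gives $J_\mu(v+\mu a)=v$ for all small $\mu>0$. Hence the inequality defining accretivity holds for any two pairs in $A$ and all small $\mu$, and then for all $\mu>0$ by convexity. Finally, $x\in J_\lambda x+\lambda AJ_\lambda x$ for all $x$.
\end{proof}

The next lemma moves counterexamples from one space to another. The map $\iota$ in it need not be bounded.

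\begin{lemma}\label{lem:lift}
Let $(A_0,F_0)$ be a counterexample on $X_0$ and let $V\subseteq X_0$ be a linear subspace containing $\cdom{A_0}$ and the range of $F_0$. Let $\Pi:X\to X_0$ and $\iota:V\to X$ be linear maps such that $\norm{\Pi}\leq1$, $\Pi\iota=\mathrm{Id}$ and $\iota$ is nonexpansive on $\cdom{A_0}$. Then
\[
A:=\{(\iota v,a)\mid (v,\Pi a)\in A_0\},\qquad F:=\iota F_0\Pi
\]
is a counterexample on $X$, with $J^A_\lambda=\iota J^{A_0}_\lambda\Pi$ and $\cdom{A}=\iota(\cdom{A_0})$.
\end{lemma}
\begin{proof}
For $(\iota v,a),(\iota v',a')\in A$, we have
\[
\norm{\iota v-\iota v'}\leq\norm{v-v'}\leq\norm{v-v'+\lambda\Pi(a-a')}\leq\norm{\iota v-\iota v'+\lambda(a-a')}.
\]
For $x\in X$ and $v=J^{A_0}_\lambda\Pi x$, we have $(\iota v,(x-\iota v)/\lambda)\in A$. So $A$ is m-accretive with the stated resolvents. The map $\iota$ is isometric on $\cdom{A_0}$ and $J^A_\lambda\iota v\to\iota v$ for $v$ in this set, which identifies $\cdom{A}$. The map $F$ is continuous and bounded because $F_0$ has finite-dimensional range. Lastly, $\Pi$ maps Euler schemes for $A$ to Euler schemes for $A_0$, and $\Pi F=F_0\Pi$. So it would map a mild solution for $(A,F)$ to one for $(A_0,F_0)$.
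\end{proof}

\section{Treating compact forcing terms by a modulus of smoothness}

\subsection{The modulus}

Uniform continuity of $\langle\cdot,\cdot\rangle_s$ on bounded sets, as assumed in \cite{Pis2023}, amounts to uniform smoothness of the space. We use the following directional form of this assumption.

\begin{definition}
A \emph{modulus of smoothness along $K\subseteq X$} is a function $\omega:(0,\infty)\to(0,\infty)$ such that
\[
\norm{x+sy}+\norm{x-sy}\leq2\norm{x}+\eps s
\]
whenever $\eps>0$, $x\in X$, $y\in K$ and $0<s\leq\omega(\eps)\norm{x}$.
\end{definition}

A space is uniformly smooth if and only if it has such a modulus along every bounded set. Its norm is uniformly G\^ateaux differentiable if and only if it has one along every singleton (see \cite{DGZ1993}). In the latter case, there is also a modulus along every compact set $K$: take the minimum of the values $\omega_{\{y\}}(\eps/2)$ over a finite $\eps/4$-net of points $y\in K$.

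\medskip

The modulus yields a quantitative case distinction. Either a force hardly increases a given distance, or a step in the opposite direction decreases that distance by a fixed amount.

\begin{lemma}\label{lem:dich}
Let $\omega$ be a modulus of smoothness along $K$, let $\eps>0$ and put $s=\eps\omega(\eps)$. If $\norm{x}\geq\eps$ and $y\in K$, then
\[
[x,y]\leq2\eps\qquad\text{or}\qquad\norm{x-sy}\leq\norm{x}-\eps s.
\]
\end{lemma}
\begin{proof}
If the second inequality fails, then $\norm{x+sy}\leq2\norm{x}+\eps s-\norm{x-sy}<\norm{x}+2\eps s$.
\end{proof}

\subsection{A retraction onto $\cdom{A}$}

Such a step may leave $\cdom{A}$, where the semigroup is defined, so we need a way back. The last part of the following proof is the familiar argument that uniformly smooth spaces have normal structure.

\begin{lemma}\label{lem:retract}
If $X$ is uniformly smooth and $A$ is m-accretive, then there is a nonexpansive retraction of $X$ onto $\cdom{A}$.
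\end{lemma}
\begin{proof}
All limits are taken along a fixed free ultrafilter on $\mathbb{N}$. For each $x$, the sequence $J^A_{1/n}x$ is bounded. As $X$ is reflexive, it has a weak limit $Wx$. The map $W$ is nonexpansive and fixes each point of $\cdom{A}$. By a theorem of Reich \cite{Rei1980}, a nonempty fixed point set of a nonexpansive self-map of a uniformly smooth space is a nonexpansive retract. So it suffices to show that $Wy=y$ implies $y\in\cdom{A}$.

Put $z_n=J^A_{1/n}y-y$, so that $z_n\to0$ weakly, and suppose that $r:=\lim_n\norm{z_n}>0$. As $v=J^A_{1/n}y$ lies in $\mathrm{dom}A$, we have
\[
\lim_m\norm{z_n-z_m}=\lim_m\norm{J^A_{1/m}v-J^A_{1/m}y}\leq\norm{z_n}.
\]
Choose $j_n\in X^*$ of norm one with $j_n(z_n)=\norm{z_n}$, and let $j$ be their weak limit. Then $\lim_mj_n(z_m)=0$ and $\lim_n\lim_mj_m(z_n)=\lim_nj(z_n)=0$. Testing with $j_n$ and $-j_m$, respectively, gives
\[
\lim_n\lim_m\norm{z_n-z_m\pm s(z_n+z_m)}\geq(1+s)r\qquad(s\geq0).
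\]
In particular, $\lim_n\lim_m\norm{z_n-z_m}=r$. Let $\omega$ be a modulus of smoothness along the bounded set of all $z_n+z_m$. With $s=r\omega(r)/2$, we obtain $2(1+s)r\leq2r+rs$, a contradiction. So $r=0$ and $y\in\cdom{A}$.
\end{proof}

\subsection{The uniform bound and the existence theorem}

We now insert Lemma \ref{lem:dich} into \eqref{eq:Ben} and count how often its second case can be used, as in an energy decrement argument.

\begin{proposition}\label{pro:bound}
Let $A$ be m-accretive and let $P$ be a nonexpansive retraction of $X$ onto $\cdom{A}$. Let $K\neq\emptyset$ be compact with $\norm{y}\leq b$ for $y\in K$, and let $\omega$ be a modulus of smoothness along $K$. Given $x\in\cdom{A}$ and $T,\eps>0$, put $s=\eps\omega(\eps)$ and define compact sets by
\begin{align*}
C_0&:=\{S(t)x\mid t\in[0,T]\},\\
C_{i+1}&:=C_i\cup\{S(t)P(z+sy)\mid t\in[0,T],\ z\in C_i,\ y\in K\}.
\end{align*}
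Then, for all $f\in L^1(0,T;K)$ and $t\in[0,T]$,
\[
\mathrm{dist}(u_f(t),C_{\Phi})\leq(1+2T)\eps,\qquad\text{where}\quad\Phi=\Phi(\eps,b,T,\omega):=\left\lfloor\frac{bT}{\eps^2\omega(\eps)}\right\rfloor.
\]
\end{proposition}
\begin{proof}
Write $u=u_f$ and start with $t_0=0$, $z_0=x$. Given $t_i$ and $z_i\in\cdom{A}$, put $v_i(t)=S(t-t_i)z_i$ and $d_i(t)=\norm{u(t)-v_i(t)}$ for $t\in[t_i,T]$. The set of those $t\in[t_i,T]$ with
\begin{equation}\label{eq:jump}
\min_{y\in K}\norm{u(t)-v_i(t)-sy}\leq d_i(t)-\eps s
\end{equation}
is closed. If it is empty, put $t_{i+1}=T$ and stop. Otherwise, let $t_{i+1}$ be its least element, let $y$ attain the minimum at that time and put $z_{i+1}=P(v_i(t_{i+1})+sy)$. Since $P$ fixes $u(t_{i+1})$, we get from \eqref{eq:jump} and \eqref{eq:Ben} that
\begin{equation}\label{eq:decr}
d_{i+1}(t_{i+1})\leq d_i(t_{i+1})-\eps s\leq d_i(t_i)+b(t_{i+1}-t_i)-\eps s.
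\end{equation}
Thus $0\leq d_i(t_i)\leq bT-i\eps s$ whenever $z_i$ is defined, so the construction stops at some $i\leq\Phi$. Each $v_i$ takes its values in $C_i\subseteq C_\Phi$.

It remains to show that $d_i(t)\leq\eps+2\eps t$ on $[t_i,t_{i+1}]$. By induction on $i$ and \eqref{eq:decr}, we may assume this for $t=t_i$. Let $t\in[t_i,t_{i+1}]$ with $d_i(t)>\eps$, and let $r\geq t_i$ be least such that $d_i\geq\eps$ on $[r,t]$. Then $r=t_i$ or $d_i(r)=\eps$, so $d_i(r)\leq\eps+2\eps r$ in both cases. As \eqref{eq:jump} fails on $(r,t)$, Lemma \ref{lem:dich} gives $[u-v_i,f]\leq2\eps$ there. By \eqref{eq:Ben}, we conclude $d_i(t)\leq d_i(r)+2\eps(t-r)\leq\eps+2\eps t$.
\end{proof}

\begin{remark}
The bound $\Phi$ depends on none of $A$, $x$ and $f$. If the usual modulus of smoothness of $X$ satisfies $\rho_X(\tau)\leq c\tau^q$ with $q>1$, as it does in $L^p$ for $1<p<\infty$, we can take $\omega(\eps)=(\eps/(2cb^q))^{1/(q-1)}$. Then $\Phi$ is polynomially bounded in $b$, $T$ and $1/\eps$.
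\end{remark}

\begin{theorem}\label{thm:pos}
Let $A$ be m-accretive on $X$ and assume one of the following:
\begin{enumerate}
\item $X$ is uniformly smooth;
\item the norm of $X$ is uniformly G\^ateaux differentiable and $\cdom{A}$ is a nonexpansive retract of $X$ (e.g.\ $A$ is densely defined);
\item $X$ is finite-dimensional.\footnote{This case is well known and is included for later reference.}
\end{enumerate}
Let $F:[0,T]\times X\to X$ be continuous with relatively compact range and let $x\in\cdom{A}$. Then $u'+Au\ni F(t,u)$, $u(0)=x$, has a mild solution on $[0,T]$. In particular, every uniformly smooth space has the accretive Peano property.
\end{theorem}
\begin{proof}
Let $K$ be the closure of the range of $F$, bounded in norm by $b$. Let $C\subseteq\cdom{A}$ be the closure of $\{u_f(t)\mid f\in L^1(0,T;K),\ t\in[0,T]\}$. In cases (1) and (2), $C$ is totally bounded by Lemma \ref{lem:retract} and Proposition \ref{pro:bound}. In case (3), it is bounded by \eqref{eq:Ben}. So $C$ is compact. By \eqref{eq:Ben},
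\[
\norm{u_f(t+h)-u_f(t)}\leq bh+\sup_{z\in C}\norm{S(h)z-z},
\]
and the right-hand side tends to $0$ with $h$. By the Arzel\`a--Ascoli theorem, these $u_f$ form a relatively compact subset of $C([0,T];X)$. The map $v\mapsto u_{F(\cdot,v(\cdot))}$ sends $C([0,T];X)$ into this subset and is continuous by \eqref{eq:Ben}. Schauder's theorem provides a fixed point.
\end{proof}

\section{Treating operators with noncompact reachable sets}

The preceding proof rests on the compactness of the set of states that can be reached by forcing terms with values in a compact set. We now show how a failure of this compactness leads to a counterexample, and we then prepare the tools for producing such failures.

\subsection{Recording operators}

In the following, $u_f$ always has the initial value $0$.

\begin{definition}
Let $B$ be m-accretive on a Banach space $E$ with $0\in\cdom{B}$, and let $K\subseteq E$ be compact and convex with $0\in K$. We say that $B$ \emph{records} $K$ if
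\begin{enumerate}
\item[(R1)] for every $K$-valued $f$, the solution $u_f$ is constant on each interval on which $f$ vanishes;
\item[(R2)] for all $\tau,\eps\in(0,1]$, the set $\{u_f(\tau)\mid f\in L^1(0,\tau;\eps K)\}$ is not totally bounded.
\end{enumerate}
\end{definition}

We use a clock and four copies of such an operator. At any time, two copies are at rest and are read by $F$, while the other two are driven by $F$. Having two of each kind lets $F$ pass continuously from one forcing term to the next.

\begin{proposition}\label{pro:regress}
Suppose that $B$ records $K$. Let $X$ be the $\ell_1$-sum or the $\ell_\infty$-sum of $\R$ and four copies of $E$, and let $A=0\times B\times B\times B\times B$. Then there is a continuous $F:X\to\{1\}\times K^4$ such that $(\dagger)$ with $x=0$ has no local mild solution.
\end{proposition}
\begin{proof}
The operator $A$ is m-accretive and its mild solutions are computed componentwise. Let $b>0$ bound the norm on $K$.

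\emph{The forcing terms.} Put $t_0=1$ and suppose that $t_k$ is given. By (R2) with $\tau=t_k/2$ and $\eps=2^{-k}$, there is a sequence of $2^{-k}K$-valued forcing terms on $[0,t_k/2]$ whose solutions have uniformly separated end points. As $K$ is convex and contains $0$, an approximation in $L^1$ and \eqref{eq:Ben} allow us to take these terms continuous and zero at both ends. We shift them to $[t_k/2,t_k]$ and extend them by zero. Using (R1), we obtain $\delta_k>0$ and continuous functions $f_{k,n}:\R\to2^{-k}K$, $n\geq0$, vanishing outside $(t_k/2,t_k)$, such that the points
\[
z_{k,n}:=u_{f_{k,n}}(t_k)\qquad(n\geq0)
\]
have mutual distances at least $4\delta_k$. Put $t_{k+1}=\min\{t_k/2,\delta_k/b\}$.

\emph{The map $F$.} The function
\[
N_k(z):=\sum_{n\geq0}n\min\left\{1,\left(3-2\norm{z-z_{k,n}}/\delta_k\right)^+\right\}
\]
is a locally finite sum. So it is continuous and nonnegative on $E$, and $N_k(z)=n$ if $\norm{z-z_{k,n}}\leq\delta_k$. Let $h(r)=\min\{1,(2-2|r|)^+\}$, so that $h(r)=1$ for $|r|\leq1/2$ and $h(r)=0$ for $|r|\geq1$.

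Write the points of $X$ as $(t,w)$ with $w=(w^{i,j})\in E^4$, where the upper indices are read modulo $2$. Put
\[
\nu_k(w):=1+\max\{N_{k+1}(w^{k+1,0}),N_{k+1}(w^{k+1,1})\}
\]
and define $F_k:X\to E^4$ by
\[
F_k^{k,j}(t,w):=\sum_{n\equiv j\ (\mathrm{mod}\ 2)}h(\nu_k(w)-n)f_{k,n}(t),\qquad F_k^{k+1,j}(t,w):=0\qquad(j=0,1).
\]
These sums are locally finite and have at most one nonzero term. So $F_k$ is continuous, takes values in $(2^{-k}K)^4$ and vanishes unless $t_{k+1}<t<t_k$. Hence $F:=(1,\sum_kF_k)$ is continuous with values in $\{1\}\times K^4$.

\emph{Nonexistence.} Suppose that there is a mild solution on $[0,T]$. Its first component is $t$, so it has the form $(t,w(t))$. Fix $k_0$ with $t_{k_0}\leq T$ and let $k\geq k_0$. On $[t_{k+1},t_k]$, the components $w^{k+1,j}$ are not forced, so they are constant by (R1). Thus $\nu_k(w(t))$ has a constant value $\alpha_k\geq1$ on this interval.

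Choose an integer $n$ with $|\alpha_k-n|\leq1/2$. The forcing term of the component $w^{k,n}$ then equals $f_{k,n}$ on $[t_{k+1},t_k]$. On $[0,t_{k+1}]$, it differs from $f_{k,n}=0$ by at most $b$. By \eqref{eq:Ben},
\[
\norm{w^{k,n}(t_k)-z_{k,n}}\leq bt_{k+1}\leq\delta_k,
\]
and so $N_k(w^{k,n}(t_k))=n$. For $k>k_0$, it follows that
\[
\alpha_{k-1}=\nu_{k-1}(w(t_k))\geq1+n\geq\alpha_k+\tfrac12.
\]
Therefore $\alpha_{k_0}\geq m/2$ for every $m\in\mathbb{N}$, which is impossible.
\end{proof}

\subsection{The hedgehog}

Let $e_1,e_2,\dots$ be the unit vectors in $\ell_\infty$ and let
\[
H:=\{ae_n\mid a\geq0,\ n\geq1\}
\]
be the union of the positive half-axes. Lattice operations on sequences are understood coordinatewise. With the convention $p_0=0$, put
\[
\norm{p}_o:=\sup_{n,m\geq0}(p_n-p_m),\qquad\pi_n(p):=\inf_{m\geq0,\ m\neq n}(p_n-p_m)\quad(n\geq1).
\]
Then $\norm{\cdot}_o$ is a norm with $\norm{p}_\infty\leq\norm{p}_o\leq2\norm{p}_\infty$. Also $\norm{p}_o\leq\norm{p}_1$, with equality on $H-H$. For $p,c\in\ell_\infty$ and $s\geq0$, define
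\[
M_s(p,c)_n:=\mathrm{med}\big(\pi_n(p)-s,\ \pi_n(c),\ \pi_n(p)+s\big)^+,\qquad(Rp)_n:=\pi_n(p)^+,
\]
where $\mathrm{med}$ is the median of three numbers. Note that $M_0(p,c)=Rp$. Call a real sequence $a$ \emph{exclusive} if $a_n+a_m\leq0$ for all $n\neq m$.

\begin{lemma}\label{lem:hedge}\leavevmode
\begin{enumerate}
\item If $a,a'$ are exclusive, then $a^+\in H$ and $\norm{a^+-a'^+}_o\leq\sup_n|a_n-a'_n|$.
\item $M_s(p,c)\in H$ and
\[
\norm{M_s(p,c)-M_{s'}(p',c')}_o\leq\max\{\norm{p-p'}_o+|s-s'|,\norm{c-c'}_o\}.
\]
In particular, $R$ is a positively homogeneous retraction onto $H$ which is nonexpansive for both $\norm{\cdot}_o$ and $\norm{\cdot}_1$.
\item If $q=M_s(p,c)$ and $\theta\in(0,1]$, then $M_{\theta s}(\theta p+(1-\theta)q,c)=q$.
\item If $p,c\in H$, then $s\mapsto M_s(p,c)$ moves with unit speed along the shortest path in $H$ from $p$ to $c$, and then stays at $c$.
\end{enumerate}
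\end{lemma}
\begin{proof}
\begin{enumerate}
\item An exclusive sequence has at most one positive entry. If $a_n>0$ and $a'_m>0$ with $n\neq m$, the distance is $a_n+a'_m\leq a_n-a'_n$. Otherwise both points lie on one half-axis and the claim is clear.
\item The sequences $\pi(p)$ and $\pi(c)$ are exclusive. The median is symmetric, odd and monotone, so the sequence of medians is exclusive too. Now use (1), the estimate $|\pi_n(p)-\pi_n(p')|\leq\norm{p-p'}_o$ and the fact that the median is nonexpansive for the maximum norm.
\item If $q=0$, the two outer arguments of each median are multiplied by $\theta$. Their signs do not change, so all medians remain nonpositive. If $q=ae_n$ with $a>0$, then $\pi_n(\theta p+(1-\theta)q)=\theta\pi_n(p)+(1-\theta)a$. So each outer argument $\alpha$ of the $n$-th median is replaced by $a+\theta(\alpha-a)$, and this median remains $a$. The resulting point lies in $H$ and hence equals $q$.
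\item Choose $n\neq m$ such that $p$ and $c$ lie on the line formed by the $n$-th and $m$-th half-axes. On this line, $\pi_n=-\pi_m$ is the signed arc length. The $n$-th median is the signed position of the point described and the $m$-th is its negative. All other medians are nonpositive by exclusivity.\qedhere
\end{enumerate}
\end{proof}

\subsection{Switching systems}

We next show that an additive force can be used to switch between finitely many flows.

\begin{definition}
Let $D$ be a closed subset of a Banach space $E$ with $0\in D$. A \emph{switching system} consists of maps $Q^i_s:E\to D$, for $1\leq i\leq d$ and $s\geq0$, and a constant $L>0$ such that
\begin{enumerate}
\item[(Q1)] $\norm{Q^i_su-Q^i_{s'}u'}\leq\norm{u-u'}+L|s-s'|$;
\item[(Q2)] $Q^i_0$ does not depend on $i$ and is the identity on $D$;
\item[(Q3)] $Q^i_{\theta s}(\theta u+(1-\theta)Q^i_su)=Q^i_su$ for $\theta\in(0,1]$;
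\item[(Q4)] $Q^i_sQ^i_{s'}=Q^i_{s+s'}$ on $D$.
\end{enumerate}
It is \emph{noncompact} if, for each $\tau>0$, the set of all points $Q^{i_m}_{s_m}\cdots Q^{i_1}_{s_1}0$ with $s_1+\dots+s_m\leq\tau$ is not totally bounded.
\end{definition}

Let $\kappa_s(x)=\mathrm{med}(-s,x,s)$ be the truncation of $x\in\R$ at height $s\geq 0$, applied coordinatewise to vectors. We will use the elementary identities
\begin{gather}
|\kappa_s(x)-\kappa_s(x')|+|(x-\kappa_s(x))-(x'-\kappa_s(x'))|=|x-x'|,\label{eq:k1}\\
\kappa_{\theta s}(x-(1-\theta)\kappa_s(x))=\theta\kappa_s(x)\qquad(0<\theta\leq1).\label{eq:k2}
\end{gather}

\begin{lemma}\label{lem:switch}
Given a noncompact switching system, there is an m-accretive operator $B$ on $\R^d\oplus_1E$ which records $K=[0,1]^d\times\{0\}$. Moreover, $\cdom{B}=\R^d\times D$, and $\norm{J^B_\lambda w-w}\leq2d\lambda$ for all $w$ in this set.
\end{lemma}
\begin{proof}
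For $\xi\in\R^d\subseteq\ell_1$, write $R\xi=se_i$ with $i\leq d$ and put $Q_\xi:=Q^i_{s/L}$. This is well defined by (Q2). By (Q1), passing through $Q_0$ if the two half-axes differ, we have
\[
\norm{Q_\xi u-Q_{\xi'}u'}\leq\norm{u-u'}+\norm{R\xi-R\xi'}_1\leq\norm{u-u'}+\norm{\xi-\xi'}_1.
\]
Together with \eqref{eq:k1}, this shows that
\[
J_\lambda(\xi,u):=\left(\xi-\kappa_\lambda(\xi),\ Q_{\kappa_\lambda(\xi)}u\right)
\]
is nonexpansive. By \eqref{eq:k2}, (Q3) and the homogeneity of $R$, Lemma \ref{lem:res} applies and yields $B$. The range of $J_\lambda$ lies in $\R^d\times D$, and $J_\lambda$ moves a point of this set by at most $2\norm{\kappa_\lambda(\xi)}_1\leq2d\lambda$. This proves the last sentence of the lemma.

For $\xi\in[0,1]^d$, we have $J_\lambda((0,u)+\lambda(\xi,0))=(0,Q_{\lambda\xi}u)$. By (Q4), the mild solution with constant forcing $(\xi,0)$ and initial value $(0,u)$, $u\in D$, is therefore $(0,Q_{t\xi}u)$. So solutions for $K$-valued step functions stay in $\{0\}\times D$, and by density so do those for all $K$-valued forcing terms. The case $\xi=0$ now gives (R1). Applying the force $(\eps e_i,0)$ for the time $Ls/\eps$ has the effect of $Q^i_s$, so (R2) follows from noncompactness.
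\end{proof}

\section{Three counterexamples}

We now construct three recording operators, one for the supremum norm, one for $\ell_1$ and one which can be transferred to any infinite-dimensional space. The last two are built around a Lipschitz curve whose difference quotients at $0$ point in a new direction at each dyadic scale. For semigroup orbits in uniformly convex spaces, this is the behavior excluded by the theorem of Plant analyzed in \cite{Pis2023}.

\subsection{A construction for the supremum norm}

The first operator consists of a sequence of stop operators from the theory of hysteresis \cite{KP1989}, each with a counter for its overflow. It plays a role similar to that of the noncompactness example in \cite{Bot1998}.

\begin{lemma}\label{lem:sup}
Let $E$ be the space of all bounded, or of all convergent, sequences $(p_n,y_n)_{n\geq1}$ in $\R^2$, with the norm $\sup_n(|p_n|+|y_n|)$. Let $e$ be the constant sequence $(1,0)$. Then some m-accretive operator on $E$ records $[-1,1]e$ and has all its resolvents equal to one retraction.
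\end{lemma}
\begin{proof}
Define $P:E\to E$ by
\[
P(p,y)_n:=\left(\kappa_{1/n}(p_n),\ y_n+|p_n-\kappa_{1/n}(p_n)|\right).
\]
This map is nonexpansive by \eqref{eq:k1}, and $P(\theta u+(1-\theta)Pu)=Pu$ for $\theta\in[0,1]$. Apply Lemma \ref{lem:res} with $J_\lambda=P$. For $u\in P(E)$ and $ss'\geq0$, we have $P(P(u+se)+s'e)=P(u+(s+s')e)$. So the solution with initial value $u$ and constant forcing $\xi e$ is $P(u+t\xi e)$. This gives (R1).

For (R2), divide $[0,\tau]$ into $N$ equal intervals and let $f_N$ be alternately $\eps e$ and $-\eps e$ on them. Let $y^N_n$ be the value of $y_n$ at time $\tau$. On each interval, $y_n$ grows by at least $\eps\tau/N-2/n$. Hence $y^N_n\geq\eps\tau/2$ for some $n=n(N)$. On the other hand, $y^{N'}_n=0$ for all $N'\geq n\eps\tau$, as then $p_n$ is never truncated. So a subsequence of $(u_{f_N}(\tau))_N$ is $\eps\tau/2$-separated.
\end{proof}

\subsection{A construction in $\ell_1$}

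Here we use two flows on pairs $(p,y)\in\ell_1\oplus_1\ell_1$. Think of $p_n$ as the level in a vessel of capacity $2^{-n}$. The first flow fills the vessels, smaller ones first. The second lowers all levels together and, once only one vessel is nonempty, transfers its content to $y$.

\medskip

For the first flow, put
\[
r_n=\sum_{m\geq n}(2^{-m}-p_m)^+,\qquad a_n=\min\{s,r_n\}-\min\{s,r_{n+1}\},\qquad Q^1_s(p,y):=(p+a,y).
\]
For the second, let $\Lambda(c)=\norm{c}_1+\norm{Rc}_1$ for $0\leq c\in\ell_1$. This function is continuous and positively homogeneous. It is nondecreasing because $R$ is nonexpansive. If $c=\min\{p^+,\mu\}$ for a number $\mu\geq0$ and $\beta_n=\sup_{m\neq n}p_m^+$, then distinguishing the cases $\mu\leq\beta_n$ and $\mu>\beta_n$ gives
\begin{equation}\label{eq:Rc}
(Rc)_n=(\min\{p_n,\mu\}-\beta_n)^+=(Rp)_n-(R(p-c))_n.
\end{equation}
So $c$ and $Rc$ are nondecreasing in $\mu$, and $\Lambda(c)$ is continuous and strictly increasing in $\mu\in[0,\norm{p^+}_\infty]$. We take the unique $\mu$ in this interval with $\Lambda(c)=\min\{s,\Lambda(p^+)\}$ and put
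\[
Q^2_s(p,y):=(p-c,\ y+Rc).
\]

\begin{lemma}\label{lem:l1}
The maps $Q^1,Q^2$ form a noncompact switching system with $D=E=\ell_1\oplus_1\ell_1$ and $L=1$.
\end{lemma}
\begin{proof}
Condition (Q2) is clear.

(Q1). The vectors $a$, $c$ and $Rc$ are nondecreasing in $s$, with $\norm{a}_1=\min\{s,r_1\}$ and $\Lambda(c)=\min\{s,\Lambda(p^+)\}$. So both flows are $1$-Lipschitz in $s$. Now fix $s>0$. The variable $y$ enters additively, and each coordinate of $a$, $c$ and $Rc$ is continuous in $p$, since $\mu$ is continuous by its uniqueness. By the triangle inequality and Fatou's lemma, it suffices to compare $(p,y)$ with $(p',y)$, where $p'=p+he_j$ and $h>0$. Primes denote the quantities belonging to $p'$.

For $Q^1$, the numbers $r_n$ with $n\leq j$ decrease by a common amount of at most $h$, and the others are unchanged. Hence $a'_j\geq a_j-h$, and $a'_n\geq a_n$ for $n\neq j$ by the concavity of $\min\{s,\cdot\}$. So $p'+a'\geq p+a$, and the distance of these vectors is $h+\norm{a'}_1-\norm{a}_1\leq h$.

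For $Q^2$, we may split the segment from $p$ to $p'$ and so assume that $\Lambda(p^+)$ and $\Lambda(p'^+)$ are both at most $s$ or both at least $s$. In the first case, the map is $(p,y)\mapsto(-p^-,y+Rp^+)$ at both points, and this is nonexpansive. In the second case, $\Lambda(c)=\Lambda(c')=s$. If $p_j\geq\mu$, then $c'=c$ and we are done. Otherwise $\beta_j\geq\mu$, because $0<\mu\leq\norm{p^+}_\infty$. Also $\mu'\leq\mu$, as $\Lambda$ is nondecreasing. Hence $c'_j\leq c_j+h$ and $c'_n\leq c_n$ for $n\neq j$. By \eqref{eq:Rc}, we have $(Rc')_j=0$ and $Rc'\leq Rc$. The distance of the images is therefore
\[
(h+c_j-c'_j)+\sum_{n\neq j}(c_n-c'_n)+\norm{Rc}_1-\norm{Rc'}_1=h+\Lambda(c)-\Lambda(c')=h.
\]

(Q3). Replacing $p$ by $p+(1-\theta)a$ replaces $r_n$ by $r_n-(1-\theta)\min\{s,r_n\}$. The minimum of this number and $\theta s$ is $\theta\min\{s,r_n\}$. So $Q^1_{\theta s}$ adds the vector $\theta a$, as required. For $Q^2$, put $\tilde p=p-(1-\theta)c$. Then $\min\{\tilde p^+,\theta\mu\}=\theta c$. Moreover, either $\Lambda(\theta c)=\theta s$, or $\Lambda(\theta c)<\theta s$ and $\theta c=\tilde p^+$. So $Q^2_{\theta s}$ removes $\theta c$ from $\tilde p$ and adds $\theta Rc$ to the second component, as required.

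(Q4). The map $Q^1_s$ replaces each $r_n$ by $(r_n-s)^+$, which gives the claim for $Q^1$. For $Q^2$, removing $c$ at level $\mu$ and then $\tilde c$ at level $\tilde\mu$ amounts to removing $c+\tilde c$ at level $\mu+\tilde\mu$. By the last expression in \eqref{eq:Rc}, we have $R(c+\tilde c)=Rc+R\tilde c$. Hence also $\Lambda(c+\tilde c)=\Lambda(c)+\Lambda(\tilde c)$, and the claim follows.

\emph{Noncompactness.} Let $r=2^{-n}$. Then $Q^1_{2r}(0,y)=(p,y)$ with $p=\sum_{m\geq n}2^{-m}e_m$. As $Rp=\frac r2e_n$ and $\Lambda(p)\leq3r$, we get
\[
Q^2_{3r}Q^1_{2r}(0,y)=\left(0,y+\tfrac r2e_n\right).
\]
Repeating this $\lfloor\tau/(5r)\rfloor$ times leads from $0$ to $(0,\alpha_ne_n)$, where $\alpha_n\to\tau/10$ as $n\to\infty$.
\end{proof}

\subsection{A construction for arbitrary spaces}

To reach every infinite-dimensional space, we need a system whose states have a bounded number of nonzero coordinates. Let $E=\R\times\ell_\infty\times\ell_\infty$ with the norm
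\[
\norm{(x,p,y)}:=2|x|+\max\{|x|,\norm{p}_o\}+\norm{y}_o
\]
and let $D=\R\times H\times H$. For each $x\in\R$, the sequence $(2^{-n-2}-|x-2^{-n}|)_{n\geq1}$ is exclusive. Let $\Gamma(x)\in H$ be its positive part. By Lemma \ref{lem:hedge}, (1), the curve $\Gamma$ is $1$-Lipschitz, and $\Gamma(2^{-n})=2^{-n-2}e_n$. Define
\begin{align*}
Q^1_s(x,p,y)&:=(x+s,\ Rp,\ Ry),\\
Q^2_s(x,p,y)&:=(x,\ M_s(p,\Gamma(x)),\ Ry),\\
Q^3_s(x,p,y)&:=(\hat x,\ \hat p,\ R(y+w)),
\end{align*}
where, in the last line,
\[
\hat x=x-\kappa_s(x),\quad\sigma=s-|\kappa_s(x)|,\quad\hat p=M_\sigma(p,0)=(Rp-\sigma)^+,\quad w=Rp-\hat p=\min\{Rp,\sigma\}.
\]
So $Q^1$ selects a scale $x$, and $Q^2$ loads $p$ with the direction belonging to that scale. The flow $Q^3$ first returns $x$ to $0$ and then uses the remaining time $\sigma$ to transfer $p$ to $y$.

\begin{lemma}\label{lem:sparse}
The maps $Q^1,Q^2,Q^3$ form a noncompact switching system with $L=3$.
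\end{lemma}
\begin{proof}
We have $Q^i_0(x,p,y)=(x,Rp,Ry)$ for all $i$, which gives (Q2). For $Q^1$ and $Q^2$, conditions (Q1), (Q3) and (Q4) follow directly from items (2), (3) and (4) of Lemma \ref{lem:hedge}. It remains to treat $Q^3$.

(Q1). As a function of $s$, the point $Q^3_s(x,p,y)$ moves with speed at most $3$ for $s\leq|x|$ and at most $2$ afterwards. Now fix $s$ and two points of $E$, and let $\Delta$ denote the difference of a quantity between them. By \eqref{eq:k1},
\begin{equation}\label{eq:p1}
|\Delta\hat x|+|\Delta\sigma|\leq|\Delta x|.
\end{equation}
If $\Delta\sigma=0$, then $\norm{\Delta\hat p}_1+\norm{\Delta w}_1=\norm{\Delta Rp}_1$, again by \eqref{eq:k1}. A change of $\sigma$ affects only one coordinate of $\hat p$ and one of $w$. As $\hat p$, $w$ and $Rp$ lie in $H$, we get in general that
\begin{equation}\label{eq:p2}
\norm{\Delta\hat p}_o+\norm{\Delta w}_o\leq\norm{\Delta p}_o+2|\Delta\sigma|.
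\end{equation}
If $\Delta\hat x\neq0$, then one of the two points has $\hat x\neq0$, and hence $\sigma=0$ and $w=0$. In this case $\norm{\Delta w}_o\leq|\Delta\sigma|$, so that $|\Delta\hat x|+\norm{\Delta w}_o\leq|\Delta x|$ by \eqref{eq:p1}. Combined with \eqref{eq:p2}, this gives in all cases
\[
\max\{|\Delta\hat x|,\norm{\Delta\hat p}_o\}+\norm{\Delta w}_o\leq\max\{|\Delta x|,\norm{\Delta p}_o\}+2|\Delta\sigma|.
\]
Add $2|\Delta\hat x|+\norm{\Delta y}_o$ to both sides. By \eqref{eq:p1} and the nonexpansivity of $R$, it follows that $Q^3_s$ is nonexpansive.

(Q3). Replace $s$ by $\theta s$ and $u=(x,p,y)$ by $\theta u+(1-\theta)Q^3_su$. By \eqref{eq:k2}, $\hat x$ is unchanged and $\sigma$ becomes $\theta\sigma$. By Lemma \ref{lem:hedge}, (3), $\hat p$ is unchanged. Further,
\[
R(\theta p+(1-\theta)\hat p)=\theta Rp+(1-\theta)\hat p.
\]
This is homogeneity if $\hat p=0$. If $\hat p=ae_n$ with $a>0$, it follows by evaluating $\pi_n$, since $\pi_n(p)>0$. So $w$ becomes $\theta w$. The third component becomes $R(\theta(y+w)+(1-\theta)R(y+w))$, which is $R(y+w)$ by Lemma \ref{lem:hedge}, (3).

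(Q4). Let $(x,ae_n,y)\in D$. Under $Q^3$, first $x$ moves to $0$ with unit speed. Then $ae_n$ moves to $0$ with unit speed, while $y$ moves with unit speed in $H$ towards the infinite end of the $n$-th half-axis. After that, the point is at rest. This rule depends only on the current state, so it defines a semigroup.

\emph{Noncompactness.} For $r=2^{-n}$ and $a\geq0$, we have
\[
Q^3_{2r}Q^2_rQ^1_r(0,0,ae_n)=Q^3_{2r}\left(r,\tfrac r4e_n,ae_n\right)=\left(0,0,\left(a+\tfrac r4\right)e_n\right).
\]
Repeating this $\lfloor\tau/(4r)\rfloor$ times leads from $0$ to $(0,0,\alpha_ne_n)$, where $\alpha_n\to\tau/16$.
\end{proof}

\subsection{The nonexistence theorem}

We can now put the pieces together.

\begin{theorem}\label{thm:neg}
There is a counterexample $(A,F)$ on each of the following spaces:
\begin{enumerate}
\item $C[0,1]$ and every infinite-dimensional $L^\infty(\mu)$;
\item every infinite-dimensional $L^1(\mu)$;
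\item every infinite-dimensional Banach space, under a suitable equivalent norm.
\end{enumerate}
In each case, $\cdom{A}$ is a nonexpansive retract, and there is a constant $C$ with $\norm{S(t)x-x}\leq Ct$ for all $x\in\cdom{A}$ and $t\geq0$. On $\ell_1$, the operator $A$ can be taken to be densely defined with bounded range.
\end{theorem}
\begin{proof}
All the sets $K$ recorded above are finite-dimensional, so Proposition \ref{pro:regress} turns each of the three constructions into a counterexample.
\begin{enumerate}
\item The plane with the norm $|p|+|y|$ is isometric to the plane with the maximum norm. So Lemma \ref{lem:sup} and Proposition \ref{pro:regress}, with the $\ell_\infty$-sum, give counterexamples on $\ell_\infty$ and on $C(\Omega)$. Here $\Omega\subseteq[0,1]$ consists of an isolated point and eight disjoint convergent sequences with their limits, and we may assume $0,1\in\Omega$. Now use Lemma \ref{lem:lift}. For $C[0,1]$, let $\Pi$ be restriction to $\Omega$ and let $\iota$ be extension by linear interpolation. For $L^\infty(\mu)$, a sequence of disjoint non-null sets gives a linear isometry $\iota:\ell_\infty\to L^\infty(\mu)$, and $\Pi$ is obtained by applying the Hahn--Banach theorem to each coordinate of $\iota^{-1}$.

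\item Lemmas \ref{lem:l1} and \ref{lem:switch} and Proposition \ref{pro:regress}, with the $\ell_1$-sum, give a counterexample on a space isometric to $\ell_1$. Since $D=E$, we have $\norm{J^A_\lambda x-x}\leq C\lambda$ on the whole space, so $A$ is densely defined with bounded range. For $L^1(\mu)$, choose disjoint sets $G_n$ of finite positive measure and use Lemma \ref{lem:lift} with $\Pi g=(\int_{G_n}g\,\mathrm{d}\mu)_n$ and $\iota v=\sum_nv_n\mathbf{1}_{G_n}/\mu(G_n)$.

\item Lemmas \ref{lem:sparse} and \ref{lem:switch} and Proposition \ref{pro:regress} give a counterexample $(A_0,F_0)$ on the $\ell_1$-sum $X_0$ of $\R$ and four copies of $\R^3\oplus_1E$. After enumerating its coordinates, $X_0$ is $\ell_\infty$ with an equivalent norm satisfying $\norm{\cdot}_{X_0}\geq\norm{\cdot}_\infty$. Each point of $\cdom{A_0}=\R\times(\R^3\times\R\times H\times H)^4$ has at most $25$ nonzero coordinates. So the space $V$ of finitely supported sequences contains $\cdom{A_0}$, and it also contains the range of $F_0$.

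Let $X$ be infinite-dimensional. By Mazur's theorem, it contains a normalized basic sequence $(x_n)$. By the Hahn--Banach theorem, the coefficient functionals extend to a bounded sequence $(x_n^*)$ in $X^*$. Put $\Pi x=(x_n^*(x))_n$ and $\iota v=\sum_nv_nx_n$ for $v\in V$. Then $\Pi\iota=\mathrm{Id}$, and
\[
\norm{x}':=\max\left\{\norm{\Pi x}_{X_0},\ \norm{x}/50\right\}
\]
is an equivalent norm on $X$ for which $\norm{\Pi}\leq1$. If $v$ is the difference of two points of $\cdom{A_0}$, then $\norm{\iota v}\leq50\norm{v}_\infty$ and hence $\norm{\iota v}'=\norm{v}_{X_0}$. So Lemma \ref{lem:lift} applies.
\end{enumerate}
For the operators $B$ of Lemmas \ref{lem:switch} and \ref{lem:sup}, the set $\cdom{B}$ is a nonexpansive retract on which $\norm{J^B_\lambda w-w}\leq C\lambda$. These properties pass to finite products and are preserved in Lemma \ref{lem:lift}. The estimate for $S(t)$ then follows from the Euler scheme.
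\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item A Banach space has the accretive Peano property in every equivalent norm if and only if it is finite-dimensional.
\item An infinite-dimensional space $L^p(\mu)$, $1\leq p\leq\infty$, has the accretive Peano property if and only if $1<p<\infty$.
\item Every infinite-dimensional superreflexive space, and in particular $\ell_2$, has an equivalent norm with the accretive Peano property and one without it.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Theorems \ref{thm:pos} and \ref{thm:neg} with the uniform smoothness of $L^p$ for $1<p<\infty$ and with Enflo's theorem that superreflexive spaces have equivalent uniformly smooth norms (see \cite{DGZ1993}).
\end{proof}

\subsection{Remarks on the above results}

Proposition \ref{pro:bound} has the kind of uniformity that the metatheorems of \cite{Pis2023} are designed to provide: the bound depends on the space only through a modulus and on the forcing only through a norm bound. We have proved it directly and do not claim that it is a formal instance of those metatheorems, which do not treat forcing terms. The operators of Theorem \ref{thm:neg} satisfy every hypothesis of the proposition except the existence of the modulus. So this is the assumption whose failure the counterexamples exploit.

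\medskip

Two finer questions are not decided here. We do not know whether every uniformly convex space has the accretive Peano property. The norms in Theorem \ref{thm:neg} are not strictly convex, and Plant's theorem suggests that a uniformly convex counterexample would need a different mechanism. We also do not know whether the retraction can be omitted in case (2) of Theorem \ref{thm:pos}.

\begin{thebibliography}{99}

\bibitem{Bar2010} V.~Barbu. \emph{Nonlinear Differential Equations of Monotone Types in Banach Spaces}. Springer, 2010.

\bibitem{Ben1972} Ph.~B\'enilan. Solutions int\'egrales d'\'equations d'\'evolution dans un espace de Banach. \emph{C. R. Acad. Sci. Paris}, 274:47--50, 1972.

\bibitem{Bot1998} D.~Bothe. Multivalued perturbations of m-accretive differential inclusions. \emph{Israel J. Math.}, 108:109--138, 1998.

\bibitem{Bot2026} D.~Bothe. Existence and qualitative theory for nonlinear accretive evolutions with Carath\'eodory forcing. arXiv:2608.18338, 2026.

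\bibitem{CL1971} M.~G. Crandall and T.~M. Liggett. Generation of semi-groups of nonlinear transformations on general Banach spaces. \emph{Amer. J. Math.}, 93:265--298, 1971.

\bibitem{DGZ1993} R.~Deville, G.~Godefroy and V.~Zizler. \emph{Smoothness and Renormings in Banach Spaces}. Longman, 1993.

\bibitem{God1975} A.~N. Godunov. Peano's theorem in Banach spaces. \emph{Funct. Anal. Appl.}, 9:53--55, 1975.

\bibitem{Gut1983} S.~Gutman. Evolutions governed by m-accretive plus compact operators. \emph{Nonlinear Anal.}, 7:707--715, 1983.

\bibitem{Hir1983} N.~Hirano. Local existence theorems for nonlinear differential equations. \emph{SIAM J. Math. Anal.}, 14:117--125, 1983.

\bibitem{Koh2008} U.~Kohlenbach. \emph{Applied Proof Theory: Proof Interpretations and their Use in Mathematics}. Springer, 2008.

\bibitem{KP1989} M.~A. Krasnosel'ski\u{\i} and A.~V. Pokrovski\u{\i}. \emph{Systems with Hysteresis}. Springer, 1989.

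\bibitem{Pis2023} N.~Pischke. A proof-theoretic metatheorem for nonlinear semigroups generated by an accretive operator and applications. arXiv:2304.01723, 2023.

\bibitem{Pla1981} A.~T. Plant. The differentiability of nonlinear semigroups in uniformly convex spaces. \emph{Israel J. Math.}, 38:257--268, 1981.

\bibitem{Rei1980} S.~Reich. Strong convergence theorems for resolvents of accretive operators in Banach spaces. \emph{J. Math. Anal. Appl.}, 75:287--292, 1980.

\bibitem{Sch1981} E.~Schechter. Evolution generated by continuous dissipative plus compact operators. \emph{Bull. London Math. Soc.}, 13:303--308, 1981.

\bibitem{Sch1982} E.~Schechter. Perturbations of regularizing maximal monotone operators. \emph{Israel J. Math.}, 43:49--61, 1982.

\bibitem{Sch1983} E.~Schechter. Evolution generated by semilinear dissipative plus compact operators. \emph{Trans. Amer. Math. Soc.}, 275:297--308, 1983.

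\bibitem{Sch1989} E.~Schechter. A survey of local existence theories for abstract nonlinear initial value problems. In \emph{Nonlinear Semigroups, Partial Differential Equations and Attractors}, Lecture Notes in Math. 1394, pages 136--184. Springer, 1989.

\bibitem{Vol1980} P.~Volkmann. Ein Existenzsatz f\"ur gew\"ohnliche Differentialgleichungen in Banachr\"aumen. \emph{Proc. Amer. Math. Soc.}, 80:297--300, 1980.

\bibitem{Vra1979} I.~I. Vrabie. The nonlinear version of Pazy's local existence theorem. \emph{Israel J. Math.}, 32:221--235, 1979.

\bibitem{Vra1995} I.~I. Vrabie. \emph{Compactness Methods for Nonlinear Evolutions}. Second edition, Longman, 1995.

\end{thebibliography}

\end{document}
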